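\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\FW}{\overline F_W}
\newcommand{\FJ}{\overline F_J}
\newcommand{\MDA}{\operatorname{MDA}}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Domains of attraction of coupled CTRM]{Domains of Attraction of Coupled Continuous Time Random Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Continuous Time Random Maximum (CTRM) is the largest observation made up to time $t$, when the observations are separated by random waiting times on which they may depend. Its overshooting version (OCTRM) includes the next observation. Hees and Scheffler computed the limit laws of both processes, assuming that waiting time and observation lie in a sum-max domain of attraction of index $0<\beta<1$. We remove this assumption. For an arbitrary joint distribution, the CTRM and the OCTRM have limit laws under a common normalization if and only if such a condition holds with $0\le\beta\le1$, and we list all the limits. Only one-dimensional convergence is assumed. Convergence of the CTRM alone already forces the observations into a max-domain of attraction. For the waiting times there is a threshold: convergence of the CTRM to the Mittag-Leffler law of index $\alpha$ forces regular variation and asymptotic independence if $\alpha>1/2$, and does not force regular variation if $\alpha\le1/2$.
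\end{abstract}
\maketitle

\section{Introduction}

The theorem of Fisher, Tippett and Gnedenko has a single hypothesis: the normalized maximum of $n$ iid observations has a non-degenerate limit law. From this it derives all possible limits and their domains of attraction. Here we prove a theorem of this kind for observations $J_i$ separated by random waiting times $W_i$, with any dependence between $W_i$ and $J_i$. We write $V(t)$ for the largest observation up to time $t$, and $U(t)$ for the maximum that includes the next observation as well.

Independent and asymptotically independent waiting times were treated in \cite{Berman,Anderson,MS,PMM}. Silvestrov and Teugels \cite{ST} proved general limit theorems for max-sum processes with renewal stopping, and Basrak and \v Spoljari\'c \cite{BS} obtained point process limits under joint regular variation. Closest to this paper is the work of Hees and Scheffler \cite{HS}. With $S(n)=\sum_{i\le n}W_i$ and $M(n)=\max_{i\le n}J_i$, they assume that
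\begin{equation}\label{summax}
\big(a_nS(n),\,b_n(M(n)-d_n)\big)\Longrightarrow(D,A),
\end{equation}
where $D$ is $\beta$-stable, $0<\beta<1$, and $A$ has an extreme value distribution. Their main result, \cite[Theorem 4.1]{HS}, gives the limiting distribution functions of $V$ and $U$ and their Laplace transforms in time.

We make no assumption on the law of $(W,J)$. Our main result, Theorem \ref{main}, says that $V(t)$ and $U(t)$ have limit laws under a common normalization if and only if \eqref{summax} or one of its two boundary versions, $\beta=0$ and $\beta=1$, holds. One formula gives the limits for all $\beta\in[0,1]$. The difficulty is that we assume neither convergence of processes nor any regularity of the normalization, so that self-similarity is not available at the start.

It is natural to ask whether convergence of $V(t)$ alone would suffice. It does force $J$ into a max-domain of attraction (Theorem \ref{alone}). If the limit is one of the laws of index $\beta>1/2$ and a certain Mellin transform has no zeros on a line, it even forces \eqref{summax} (Theorem \ref{rigid}). In general, however, the answer is no. For the Mittag-Leffler limits of \cite{MS} it is yes exactly when the index exceeds $1/2$ (Theorem \ref{threshold}).

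The models for such converse statements are the theorems of Dynkin--Lamperti and Darling--Kac, see \cite[Sections 8.6 and 8.11]{BGT}. A recent one is due to Kevei \cite{Kevei}, who treats the converse problem for the product of the renewal function and the tail of $W$. These results concern the waiting times only. In section 5 we borrow the use of P\'olya peaks and Wiener's theorem from the Mercerian theorems of Drasin, Shea and Jordan \cite[Chapter 5]{BGT}.

The plan is the following. Section 2 fixes the notation and proves estimates valid for every law of $(W,J)$. Section 3 draws the consequences of the convergence of $V(t)$. Section 4 contains the main result. Section 5 establishes the threshold $1/2$ and treats the two examples of \cite{HS}.

\section{Problem formulation and basic results}

Let $(W,J)$, $(W_i,J_i)_{i\ge1}$ be iid in $[0,\infty)\times\rr$ with $P(W>0)>0$. Put $N(t)=\max\{n\ge0:S(n)\le t\}$ and $M(0)=-\infty$. The CTRM and the OCTRM are
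\[V(t)=M(N(t)),\qquad U(t)=M(N(t)+1).\]
The tails of $W$ and $J$ are $\FW$ and $\FJ$. Affine maps are always increasing, and $a\asymp b$ means that $a/b$ is bounded away from $0$ and $\infty$. By $\ee$ we denote a standard exponential variable independent of everything else.

Let $\Lambda_\gamma(x)=(1+\gamma x)_+^{-1/\gamma}$ and $\Lambda_0(x)=e^{-x}$. We write $J\in\MDA(\gamma)$ if there are affine maps $\chi_v$ with $v\FJ(\chi_v(x))\to\Lambda_\gamma(x)$ for all $x$ as $v\to\infty$. If $\gamma<0$, then $J$ has a finite right endpoint, and we take $\chi_v(-1/\gamma)$ equal to it.

We give each observation a uniformly distributed \emph{mark} $R_i$, chosen uniformly from $[\FJ(J_i),\FJ(J_i-)]$ by an independent randomization. Then $\{J>x\}=\{R\le\FJ(x)\}$ a.s. Define
\[\psi(\xi,p)=1-\E[e^{-\xi W};R>p],\qquad \psi(\xi)=\psi(\xi,0).\]
The function $\psi(\xi,p)$ is nondecreasing in both variables and $1$-Lipschitz in $p$, and
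\begin{equation}\label{psibounds}
\max\{\psi(\xi),p\}\le\psi(\xi,p)\le\psi(\xi)+p.
\end{equation}

\begin{defi}
For $0\le\beta\le1$ let $\LL_\beta$ be the set of functions
\begin{equation}\label{lform}
l(r)=1+\E\big(r-\Theta\ee^{-\beta}\big)_+,\qquad r\ge0,
\end{equation}
where $\Theta\ge0$ is a random variable with $\E[\Theta\ee^{-\beta}]\le1$. We write $(W,J)\in\DD(\beta,\gamma,l)$ if $J\in\MDA(\gamma)$, the function $\psi$ is regularly varying at $0$ with index $\beta$, and
\begin{equation}\label{llimit}
\lim_{\xi\downarrow0}\frac{\psi(\xi,r\psi(\xi))}{\psi(\xi)}=l(r)\qquad\text{for all }r\ge0.
\end{equation}
\end{defi}

Since $\E\ee^{-1}=\infty$, the class $\LL_1$ consists of the single function $1+r$. For $\beta<1$ the condition on $\psi$ means that $\FW$ is regularly varying with index $-\beta$, and then $\psi(1/t)\sim\Gamma(1-\beta)\FW(t)$. For $\beta=1$ it means that $\E\min\{W,t\}$ is slowly varying. See \cite[Corollary 8.1.7]{BGT}.

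Let $H(t)=\sum_{n\ge0}P(S(n)\le t)$ be the renewal function. The renewal measure of an interval of length $s$ is at most $H(s)$. In particular $H$ is subadditive, and its inverse $K(v)=\inf\{t\ge0:H(t)\ge v\}$ satisfies $v\le H(K(v))\le v+H(0)$. From $\int_{[0,t]}\FW(t-s)H(ds)=1$, from $\E H(\ee t)=1/\psi(1/t)$ and from subadditivity we get
\begin{equation}\label{Hbounds}
H(t)\FW(t)\le1,\qquad \tfrac12\le H(t)\psi(1/t)\le3.
\end{equation}
Finally put $\rho(t)=\min_{i\le N(t)}R_i$ and $\rho^+(t)=\min_{i\le N(t)+1}R_i$, with $\min\emptyset=\infty$, and
\[g_t(p)=P(\rho(t)>p),\qquad f_t(p)=P(\rho^+(t)\le p).\]
Thus $P(V(t)\le x)=g_t(\FJ(x))$ and $P(U(t)>x)=f_t(\FJ(x))$. Part (a) of the next lemma is \cite[Lemma 4.4]{HS} in this notation.

\begin{lemma}\label{basic}
Let $t\ge0$, $\xi>0$ and $0<p\le1$.
\begin{itemize}
\item[(a)] $\E g_{\ee/\xi}(p)=\psi(\xi)/\psi(\xi,p)$ and $\E f_{\ee/\xi}(p)=p/\psi(\xi,p)$.
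\item[(b)] $f_t(p)=p\int_{[0,t]}g_{t-s}(p)\,H(ds)$.
\item[(c)] $\dfrac{pH(t)}{1+pH(t)}\le f_t(p)\le pH(t)$ and $1-pH(t)\le g_t(p)\le\dfrac1{pH(t)}$.
\item[(d)] If $0\le2s\le t$, then
\[\frac{H(t)\FW(t)}{1+pH(t)}\le g_t(p)\le\frac{\FW(t-2s)}p+\frac1{(pH(s))^2}.\]
\item[(e)] If $p<p'\le1$, then $g_t(p)-g_t(p')$ and $f_t(p')-f_t(p)$ are at most $1-p/p'$.
\item[(f)] $\sup_p|g_t(p)-g_{t'}(p)|\to0$ if $t\to\infty$ and $H(t')/H(t)\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H_p(t)=\sum_{n\ge0}P(S(n)\le t,\ R_1,\dots,R_n>p)$. Its Laplace--Stieltjes transform is $1/\psi(\xi,p)$. Splitting at the first mark below $p$, respectively at $N(t)$, gives
\begin{equation}\label{killed}
f_t(p)=pH_p(t),\qquad g_t(p)=\int_{[0,t]}\FW(t-s)\,H_p(ds).
\end{equation}
This proves (a). Convolving the second identity with $H$ proves (b). By (b) and monotonicity, $1\ge f_t(p)\ge pH(t)g_t(p)$. Together with $g_t\ge1-f_t$ and $H_p\le H$ this gives (c).

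The lower bound in (d) follows from (c), because $g_t(p)\ge\FW(t)f_t(p)/p$ by \eqref{killed}. For the upper bound suppose $\rho(t)>p$ and let $n=N(s)$. If $S(n+1)>t-s$, then $W_{n+1}>t-2s$ and $R_1,\dots,R_n>p$. Summing over $n$, this has probability at most $\FW(t-2s)/p$. Otherwise $\rho^+(s)>p$, and the sequence restarted after the stopping time $N(s)+1$ produces no mark below $p$ within time $s$. This has probability at most $(1-f_s(p))g_s(p)\le g_s(p)^2$. Now use (c).

For (e), note that if the smallest mark lies in $(p,p']$, then the first mark in $(0,p']$ exceeds $p$.

For (f) let $t\le t'$ and $s\ge0$. If $\rho(t)>p\ge\rho(t')$, then there is a renewal in $(t,t'-s]$, or there is a renewal with mark at most $p$ in $(t'-s,t']$. Given the first event, the expected number of renewals in $(t,t']$ is at least $H(s)$. The expected number of renewals of the second kind is at most $pH(s)$. Hence
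\[0\le g_t(p)-g_{t'}(p)\le\frac{H(t')-H(t)}{H(s)}+pH(s).\]
For $p\le C/H(t)$ and $s=K(\eps H(t))$ the right side is at most $C\eps+o(1)$. For $p>C/H(t)$ we have $g_t(p)\le1/C$. Let $\eps\to0$ and then $C\to\infty$.
\end{proof}

By (c) and (e), the families $H(t)\rho(t)$ and $H(t)\rho^+(t)$ are tight in $(0,\infty)$ as $t\to\infty$, and all their limit points have continuous laws. If $J\in\MDA(\gamma)$, $v_n\asymp H(t_n)\to\infty$ and $v_n\rho(t_n)\Rightarrow Y$, it follows that
\begin{equation}\label{transfer}
P\big(V(t_n)\le\chi_{v_n}(x)\big)\to P\big(Y>\Lambda_\gamma(x)\big).
\end{equation}
The same holds for $U$ and $\rho^+$.

\section{A converse limit theorem for the CTRM}

In this section we assume only that there are affine maps $\varphi_t$ and a non-degenerate distribution function $G$ such that
\begin{equation}\label{Vconv}
P\big(V(t)\le\varphi_t(x)\big)\to G(x)\quad\text{weakly as }t\to\infty.
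\end{equation}
Let $x_0\ge-\infty$ be the left endpoint of $G$.

\begin{theorem}\label{alone}
If \eqref{Vconv} holds, then $J\in\MDA(\gamma)$ for some $\gamma\in\rr$, and one of the following two cases occurs.
\begin{itemize}
\item[(a)] $H(t)\FW(t)\to0$. Then $\psi$ is regularly varying with index $1$, we have $\rho(t)/\psi(1/t)\Rightarrow\ee$, and $G$ is an extreme value distribution.
\item[(b)] $\liminf_{t\to\infty}H(t)\FW(t)>0$. Then
\begin{equation}\label{lefttail}
p\,g_t(p)\sim\FW(t)\qquad\text{as }pH(t)\to\infty,\quad p\le1.
\end{equation}
\end{itemize}
\end{theorem}

The proof needs three lemmas. We measure time by the renewal function, and put $\Phi_v=\varphi_{K(v)}$ and $\theta(v)=v\FW(K(v))$. Note that $\theta\le1$ and that $\theta(v)/v$ is nonincreasing.

\begin{lemma}\label{lln}
Let $t_n\to\infty$ and $H(t_n)\FW(yt_n)\to0$ for all $y>0$. Then $H(t_n)\psi(s/t_n)\to s$ for all $s>0$, and $H(t_n)\rho(t_n)\Rightarrow\ee$.
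\end{lemma}

\begin{proof}
Put $v_n=H(t_n)$. We have $v_n\psi(s/t_n)=s\int_0^\infty e^{-sy}v_n\FW(yt_n)\,dy$, and the contribution of $y\ge\eps$ tends to $0$ for every $\eps>0$. By \eqref{Hbounds}, every subsequence has a further one along which $v_n\psi(s/t_n)\to\mu s$ for all $s$, with $0<\mu<\infty$. The continuity theorem gives $H(yt_n)/v_n\to y/\mu$, so $\mu=1$. Hence $S(\lfloor yv_n\rfloor)/t_n\to y$ and $N(t_n)/v_n\to1$ in probability. The last claim follows.
\end{proof}

\begin{lemma}\label{compact}
Every sequence $v_n\to\infty$ has a subsequence along which
\[B_u=\lim\Phi_{uv_n}^{-1}\Phi_{v_n},\qquad c(u)=\lim v_n\FW(K(uv_n))\]
exist for all $u>0$, and $v_n\FJ(\Phi_{v_n}(x))$ converges weakly to a right-continuous function $L(x)\in[0,\infty]$. The affine map $B_u$ depends continuously on $u$. If $c(1)>0$ and $c(u)>0$, then $B_u$ fixes $x_0$ and
\begin{equation}\label{star}
c(u)\le\liminf_{x\downarrow x_0}L(x)G(B_ux)\le\limsup_{x\downarrow x_0}L(x)G(B_ux)\le c(u-).
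\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(f) and convergence of types, $\Phi_{v'}^{-1}\Phi_v$ tends to the identity if $v\to\infty$ and $v'/v\to1$. So the functions $u\mapsto\Phi_{uv_n}^{-1}\Phi_{v_n}$, which take values in the affine group and equal the identity at $u=1$, are asymptotically equicontinuous and locally bounded. The Arzel\`a--Ascoli theorem yields $B_u$. Helly's theorem yields $c$ and $L$, and $c(u)\le1/u$.

Apply Lemma \ref{basic}(c),(d) with $t=K(uv_n)$, $s=K(\eps uv_n)$ and $p=\FJ(\Phi_{v_n}(x))$, where $0<\eps<1/3$. By subadditivity, $t-2s\ge K((1-3\eps)uv_n)$ for large $n$. In the limit we get
\[\max\Big\{1-uL(x),\frac{uc(u)}{1+uL(x)}\Big\}\le G(B_ux)\le\frac{c((1-3\eps)u)}{L(x)}+\frac1{(\eps uL(x))^2},\]
first outside a countable set and then, by right-continuity, for all $x$. If $c(u)>0$, then $G(B_ux)>0$ exactly when $L(x)<\infty$. Comparing with $u=1$ shows that $B_u$ fixes $x_0$. This applies to all $u\le1$. If $L$ stayed bounded as $x\downarrow x_0$, the lower bound with $u\to0$ would give $G(x_0+)=1$, which is impossible. So $L(x)\to\infty$, and \eqref{star} follows.
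\end{proof}

\begin{lemma}\label{dichotomy}
Either $\theta(v)\to0$ or $\liminf\theta(v)>0$ as $v\to\infty$.
\end{lemma}

\begin{proof}
Suppose not, and fix $j\in\mathbb N$ with $1/j<\limsup\theta$. Take $v_n'\to\infty$ with $\theta(v_n')\to0$, and let $v_n=\inf\{v>v_n':\theta(v)\ge1/j\}$. Since $\theta(v)/v$ is nonincreasing, $\theta(v_n)\ge1/j$ and $v_n/v_n'\to\infty$. Lemma \ref{compact} applies with $c(1)\ge1/j$. Write $B^{(j)}$ for the resulting map $B_{1/2}$. By \eqref{star} with $u=1/2$ and $u=1$,
\begin{equation}\label{comparable}
G(B^{(j)}x)\asymp G(x)\qquad\text{as }x\downarrow x_0.
\end{equation}

Choose a term $w_j\ge j$ of this sequence so late that $\theta(w_j/i)\le1/j$ for $2\le i\le j$, and that the coefficients of $\Phi_{w_j/2}^{-1}\Phi_{w_j}$ are within $1/j$ of those of $B^{(j)}$. Then $\theta(uw_j)\to0$ for every $u>0$ as $j\to\infty$. Subadditivity gives $yK(v)\ge K(v/\lceil1/y\rceil)$, so Lemma \ref{lln} applies to $t_j=K(uw_j)$. The limits which Lemma \ref{compact} attaches to a subsequence of $(w_j)$ therefore satisfy
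\[G(B_ux)=e^{-uL(x)}=G(x)^u,\]
and $B^{(j)}\to B_{1/2}$ along that subsequence.

Thus $G$ is max-stable. After an affine change of variable, $G=e^{-\Lambda_\gamma}$. The map $B_{1/2}$ has slope $2^\gamma$ and is not the identity. But \eqref{comparable} gives $\Lambda_\gamma(B^{(j)}x)\sim\Lambda_\gamma(x)$ as $x\downarrow x_0$. So $B^{(j)}$ has slope $1$ if $\gamma\ne0$, and is the identity if $\gamma=0$. This contradicts $B^{(j)}\to B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alone}]
Since
\begin{equation}\label{sandwich}
K(H(t))\le t<K(H(t)+1),
\end{equation}
the alternatives of Lemma \ref{dichotomy} give the conditions on $H\FW$ in (a) and (b). In case (a), Lemma \ref{lln} applies to every sequence. This gives the claims on $\psi$ and $\rho$, and shows that $P(V(K(n))\le x)-P(M(n)\le x)\to0$ uniformly in $x$. So $J$ is in the max-domain of attraction of $G$. From now on we are in case (b).

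\emph{Step 1: the left tail of $G$.} Take any limit as in Lemma \ref{compact}. Then $c(u)\asymp1/u$. Let $T$ be the set of continuity points of $c$, fix $u_0\in T$, and put $C_u=B_uB_{u_0}^{-1}$. By \eqref{star},
\begin{equation}\label{ratio}
\lim_{x\downarrow x_0}\frac{G(C_ux)}{G(x)}=\frac{c(u)}{c(u_0)},\qquad u\in T.
\end{equation}
Write $C_ux=b_ux+e_u$. The coefficients are continuous in $u$ and not both constant. We use \cite[Theorem 1.4.1]{BGT}: a positive measurable function $h$ is regularly varying if $h(\lambda y)/h(y)$ has a limit in $(0,\infty)$ for a set of $\lambda$ of positive measure. There are three cases.

If $x_0$ is finite, it is fixed by $C_u$. Then $\{b_u:u\in T\}$ contains an interval up to a countable set, so $G(x_0+y)$ is regularly varying as $y\downarrow0$.

If $x_0=-\infty$ and $b_u\equiv1$, the same argument with $e_u$ shows that $G(\log y)$ is regularly varying as $y\downarrow0$.

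If $x_0=-\infty$ and $b_u$ is not constant, let $\lambda<\lambda'$ be in its range, and choose $u\in T$ with $\lambda<b_u<\lambda'$. As $x\to-\infty$,
\[\limsup\frac{G(\lambda'x)}{G(x)}\le\frac{c(u)}{c(u_0)}\le\liminf\frac{G(\lambda x)}{G(x)}.\]
The two outer terms are monotone in $\lambda'$ and $\lambda$. Hence $G(\lambda x)/G(x)$ has a limit in $(0,\infty)$ for all but countably many $\lambda$ in an interval, and $G$ is regularly varying at $-\infty$.

In each case the index is not zero, because $c$ is not constant. After an affine change of variable there is therefore a $\gamma$ (positive, zero or negative, respectively) such that
\begin{equation}\label{Gtail}
G(x)=\ell(\Lambda_\gamma(x))/\Lambda_\gamma(x)\quad\text{near }x_0,
\end{equation}
with $\ell$ slowly varying at infinity. Moreover the left side of \eqref{ratio} is a power of $b_u$ or of $\exp(e_u)$. So the monotone function $c$ agrees on $T$ with a continuous function, and is itself continuous.

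\emph{Step 2: proof of \eqref{lefttail}.} Every limit $c$ is continuous and positive. With \eqref{sandwich} this shows that $\FW(t')\sim\FW(t)$ whenever $t\to\infty$ and $H(t')\sim H(t)$. Lemma \ref{basic}(d) with $s=K(\eps H(t))$ gives
\[\frac{pH(t)}{1+pH(t)}\le\frac{p\,g_t(p)}{\FW(t)}\le\frac{\FW(t-2s)}{\FW(t)}+\frac1{\eps^2\,pH(t)\,H(t)\FW(t)}.\]
Here $H(t-2s)\ge(1-3\eps)H(t)$ for large $t$. Let $pH(t)\to\infty$ and then $\eps\to0$.

\emph{Step 3: $J\in\MDA(\gamma)$.} By the lower bound in Lemma \ref{basic}(d), $g_t(p)$ can be small only if $pH(t)$ is large. So \eqref{lefttail} shows that, given $\eps>0$,
\[\limsup_{t\to\infty}\Big|\frac{G(x)\FJ(\varphi_t(x))}{\FW(t)}-1\Big|\le\eps\]
for all continuity points $x>x_0$ of $G$ close enough to $x_0$. Let $A_y$ be the affine map with $\Lambda_\gamma\circ A_y=y\Lambda_\gamma$. Fix finitely many points $z$ with $0<\Lambda_\gamma(z)<\infty$. By \eqref{Gtail}, $G(A_y0)/G(A_yz)\to\Lambda_\gamma(z)$ as $y\to\infty$. Fix a large $y$ for which all $A_yz$ are continuity points of $G$. Since $\FW(K(i+1))\sim\FW(K(i))\to0$, there are $t_n\to\infty$ with $n\FW(t_n)\to G(A_y0)$. For large $n$, the numbers $n\FJ(\varphi_{t_n}(A_yz))$ are then within a factor $1\pm2\eps$ of $\Lambda_\gamma(z)$. A diagonal argument gives affine maps $\chi_n$ with $n\FJ(\chi_n(z))\to\Lambda_\gamma(z)$ on a dense subset of $\{0<\Lambda_\gamma<\infty\}$. By monotonicity this holds for all $z$.
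\end{proof}

\section{Limit laws and domains of attraction of the CTRM and OCTRM}

We now add the requirement that, with the same maps $\varphi_t$ and some distribution function $F$,
\begin{equation}\label{Uconv}
P\big(U(t)\le\varphi_t(x)\big)\to F(x)\quad\text{weakly as }t\to\infty.
\end{equation}

\begin{theorem}\label{main}
Let $(W,J)$ have any law on $[0,\infty)\times\rr$ with $P(W>0)>0$.
\begin{itemize}
\item[(a)] There are affine maps $\varphi_t$ such that \eqref{Vconv} and \eqref{Uconv} hold if and only if $(W,J)\in\DD(\beta,\gamma,l)$ for some $\beta\in[0,1]$, $\gamma\in\rr$ and $l\in\LL_\beta$.
\item[(b)] In that case one can take $\varphi_t=\chi_{1/\psi(1/t)}$. Then
\[G(x)=P(Y>\Lambda_\gamma(x)),\qquad F(x)=P(X>\Lambda_\gamma(x)),\]
where the laws of the positive random variables $X$ and $Y$ are determined by
\begin{equation}\label{XY}
P(Y>r\ee^\beta)=\frac1{l(r)},\qquad P(X\le r\ee^\beta)=\frac r{l(r)},\qquad r>0.
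\end{equation}
Explicitly, for $0<\operatorname{Re}z<1$,
\begin{equation}\label{mellin}
\begin{split}
\E Y^z&=\frac z{\Gamma(1-\beta z)}\int_0^\infty\frac{r^{z-1}}{l(r)}\,dr,\\
\E X^z&=\frac z{\Gamma(1-\beta z)}\int_0^\infty r^{z-1}\Big(1-\frac r{l(r)}\Big)dr.
\end{split}
\end{equation}
\item[(c)] The class $\DD(\beta,\gamma,l)$ is nonempty for all $\beta\in[0,1]$, $\gamma\in\rr$ and $l\in\LL_\beta$.
\end{itemize}
\end{theorem}

We prepare the proof with four lemmas. The first one produces the regular variation.

\begin{lemma}\label{regvar}
If $H(t)\rho(t)$ and $H(t)\rho^+(t)$ both converge in distribution, then $H$ is regularly varying with an index $\beta\in[0,1]$.
\end{lemma}

\begin{proof}
Call the limits $Y'$ and $X'$. Consider the nonincreasing functions
\[\zeta_t(a)=H\big(t-K(aH(t))\big)/H(t),\qquad0<a<1.\]
Let $Q$ be uniform on $(0,1)$ and $Z_t=\zeta_t(Q)$. The variable $\tau_t=K(QH(t))$ has law $H(ds)/H(t)$ on $[0,t]$. So Lemma \ref{basic}(b) reads
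\[r^{-1}f_t\big(r/H(t)\big)=\E\,g_{t-\tau_t}\big(rZ_t/H(t-\tau_t)\big).\]
On $\{Z_t\ge\eps\}$ the time $t-\tau_t$ tends to infinity uniformly. On $\{Z_t<\eps\}$ the integrand is at least $1-r\eps$. Hence every limit point $Z$ of $Z_t$, taken independent of $Y'$, satisfies
\[P(Y'>rZ)=r^{-1}P(X'\le r),\qquad r>0.\]
Letting $r\to\infty$ shows that $Z>0$ a.s. The identity determines the law of $\log Y'-\log Z$. By Lemma \ref{basic}(c), $\log Y'$ has exponential tails, so its characteristic function is analytic and has isolated zeros. Thus the law of $Z$ is determined, and $Z_t$ converges in distribution. Consequently $\zeta_t$ converges to a nonincreasing function $\zeta$ at all continuity points of $\zeta$.

Now let $s,s'\to\infty$ with $H(s')/H(s)\to\lambda\in(0,\infty)$, and put $t=s+s'$. Let $a$ be a limit point of $H(s)/H(t)$. By subadditivity $a>0$. Along the corresponding subsequence, $K(bH(t))\le s$ eventually if $b<a$, and $K(bH(t))>s$ eventually if $b>a$. Therefore
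\[\zeta(b)\ge\lambda a>\lambda b\quad(0<b<a),\qquad\zeta(b)\le\lambda a<\lambda b\quad(a<b<1).\]
So $a$ is determined by $\lambda$, and $H(s+s')/H(s)$ converges. By induction, $H(ns)/H(s)$ converges for every $n\in\mathbb N$. Then $H(ys)/H(s)$ converges for rational $y>0$ to a monotone multiplicative function of $y$, that is, to $y^\beta$. Monotonicity extends this to all $y>0$, and subadditivity gives $\beta\le1$.
\end{proof}

\begin{lemma}\label{tauber}
Let $\psi$ be regularly varying at $0$ with index $\beta\in[0,1]$. The following are equivalent: the limit \eqref{llimit} exists; $\rho(t)/\psi(1/t)$ has a limit $Y$ in distribution; $\rho^+(t)/\psi(1/t)$ has a limit $X$ in distribution. In this case \eqref{XY} holds.
\end{lemma}

\begin{proof}
Put $y_t(r)=g_t(r\psi(1/t))$. By Lemma \ref{basic}(e), $g_{ut}(r\psi(1/t))=y_{ut}(ru^\beta)+o(1)$ for fixed $u>0$. By Lemma \ref{basic}(a),
\[\int_0^\infty se^{-su}g_{ut}(r\psi(1/t))\,du=\frac{\psi(s/t)}{\psi(s/t,r\psi(1/t))}.\]
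If $y_t(r)\to P(Y>r)$, take $s=1$ to obtain \eqref{llimit} and the first formula in \eqref{XY}. Conversely, under \eqref{llimit} the right side tends to $1/l(rs^{-\beta})$ for all $s>0$. Since $g_{ut}$ is monotone in $u$, the continuity theorem shows that $g_{ut}(r\psi(1/t))$, and hence $y_t(ru^\beta)$, converges for all but countably many $u$. Letting $u\to1$ and using Lemma \ref{basic}(e), we see that $y_t(r)$ converges. The limit is proper by tightness. The argument for $\rho^+$ is the same.
\end{proof}

\begin{lemma}\label{shape}
If $\psi$ is regularly varying at $0$ with index $\beta\in[0,1]$ and the limit \eqref{llimit} exists, then $l\in\LL_\beta$.
\end{lemma}

\begin{proof}
The function $l$ is nondecreasing and $1$-Lipschitz, and $\max\{1,r\}\le l(r)\le1+r$. For $p<p'$ the difference
\[\psi(\xi,p')-\psi(\xi,p)=\E[e^{-\xi W};p<R\le p']\]
is completely monotone in $\xi$. Take $p=r\psi(\xi)$ and $p'=r'\psi(\xi)$, evaluate the difference at the point $\xi'$ with $\psi(\xi')=\lambda\psi(\xi)$, divide by $\psi(\xi)$ and let $\xi\to0$. We find that
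\[\lambda\big(l(r'/\lambda)-l(r/\lambda)\big)=\int_r^{r'}l'(y/\lambda)\,dy\]
is nonincreasing in $\lambda$. So $l$ is convex, and $l(r)=1+\E(r-\Xi)_+$, where $\Xi\in[0,\infty]$ has the right derivative of $l$ as its distribution function. The bound $l(r)\ge r$ says that $\E\min\{r,\Xi\}\le1$, so $\E\Xi\le1$. This settles the case $\beta=0$.

If $\beta>0$, take $\xi'=s\xi$ instead. Then $\int_1^{r'}l'(ys^{-\beta})\,dy$ is completely monotone in $s$. Dividing by $r'-1$ and letting $r'\downarrow1$, so is $P(\Xi\le s^{-\beta})$. By Bernstein's theorem it equals $\E\exp(-s\Theta^{1/\beta})=P(\Theta\ee^{-\beta}\le s^{-\beta})$ for some $\Theta\ge0$.
\end{proof}

The next construction is more general than part (c) requires, because it is used again in section 5. Its ingredients are:
\begin{itemize}
\item an increasing bijection $k$ of $[0,\infty)$ and a number $q>1$ with $k(\lambda v)\le\lambda^qk(v)$ for $\lambda\le1$;
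\item random variables $\Theta_v\ge0$, $v\ge1$, whose laws depend continuously on $v$, such that $\sup_v\E\min\{1,(\Theta_v/y)^q\}$ is integrable over $y>0$;
\item a bounded continuous function $c_v\ge0$ of $v\ge1$.
\end{itemize}
Let $R,R'$ be independent and uniform on $(0,1)$. Given $(R,R')$, let $\Theta^*$ have the law of $\Theta_{1/R}$. Put
\begin{equation}\label{model}
W=k(\Theta^*/R)+k(c_{1/R'}/R'),\qquad J=\Lambda_\gamma^{-1}(R).
\end{equation}
Then $J\in\MDA(\gamma)$, and $R$ is its mark. Below, $\lambda^{1/0}$ means $0$ for $\lambda<1$ and $\infty$ for $\lambda>1$.

\begin{lemma}\label{construction}
Let $0\le\beta<1$, and let $l\in\LL_\beta$ be given by $\Theta$. Suppose that $v_n\to\infty$ and that, for all $\lambda>0$ with $\lambda\ne1$,
\[\frac{k(\lambda v_n)}{k(v_n)}\to\lambda^{1/\beta},\qquad\Theta_{\lambda v_n}\Rightarrow\Theta,\qquad c_{\lambda v_n}\to\frac1{\Gamma(1-\beta)}-\E\Theta.\]
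Then $v_n\psi(s/k(v_n),r/v_n)\to s^\beta l(rs^{-\beta})$ for all $s>0$ and $r\ge0$.
\end{lemma}

\begin{proof}
Let $W'$ and $W''$ be the two independent summands in \eqref{model}. Put $v=v_n$, $\xi=s/k(v)$ and $\Xi=\Theta\ee^{-\beta}$. By dominated convergence,
\begin{align*}
v\big(1-\E[e^{-\xi W'};R>r/v]\big)
&=r+\int_r^v\E\big[1-e^{-s\,k(v\Theta_{v/y}/y)/k(v)}\big]\,dy\\
&\to r+\int_r^\infty P(s^\beta\Xi>y)\,dy=r+\E(s^\beta\Xi-r)_+.
\end{align*}
In the same way $v(1-\E e^{-\xi W''})\to s^\beta(1-\E\Xi)$. The required limit is the sum of these two, which is $s^\beta+\E(r-s^\beta\Xi)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(W,J)\in\DD(\beta,\gamma,l)$. Lemma \ref{tauber} and \eqref{transfer} give \eqref{Vconv}, \eqref{Uconv} and \eqref{XY}. Since $\E\ee^{-\beta z}=\Gamma(1-\beta z)$, formula \eqref{mellin} follows. This proves (b) and the sufficiency in (a).

Conversely, assume \eqref{Vconv} and \eqref{Uconv}. By Theorem \ref{alone}, $J\in\MDA(\gamma)$. In case (a) of that theorem, Lemmas \ref{tauber} and \ref{shape} finish the proof. In case (b), take $t_n\to\infty$ with $H(t_n)\rho(t_n)\Rightarrow Y'$ and $H(t_n)\rho^+(t_n)\Rightarrow X'$. By \eqref{transfer} and convergence of types, $\chi_{H(t_n)}^{-1}\varphi_{t_n}$ tends to an affine map $B$, and
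\[G(x)=P(Y'>\Lambda_\gamma(Bx)),\qquad F(x)=P(X'>\Lambda_\gamma(Bx)).\]
By Lemma \ref{basic}(c),(d), we have $r/(1+r)\le P(X'\le r)\le r$ and $P(Y'>r)>0$ for all $r>0$. Hence the interval $\{0<\Lambda_\gamma\circ B<\infty\}$ equals $\{G>0,\,F<1\}$, and $\Lambda_\gamma(Bx)\sim1-F(x)$ at its right end. These two facts determine $B$. So the laws of $X'$ and $Y'$ do not depend on the sequence $(t_n)$, and Lemma \ref{regvar} shows that $H$ is regularly varying with an index $\beta\in[0,1]$. By Karamata's theorem, $H(t)\psi(1/t)\to1/\Gamma(1+\beta)$. Lemmas \ref{tauber} and \ref{shape} now give $(W,J)\in\DD(\beta,\gamma,l)$ with $l\in\LL_\beta$.

For (c) with $\beta=1$ take $W=1$. For $\beta<1$ apply Lemma \ref{construction} with $\Theta_v=\Theta$ and $c_v=1/\Gamma(1-\beta)-\E\Theta$, using $k(v)=v^{1/\beta}$ if $\beta>0$ and $k(v)=v^2e^v$ if $\beta=0$.
\end{proof}

\begin{cor}\label{HSconverse}
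For $0<\beta<1$, condition \eqref{summax} is equivalent to $(W,J)\in\DD(\beta,\gamma,l)$ for some $\gamma$ and $l$. Hence, if \eqref{Vconv} and \eqref{Uconv} hold and neither $\FW(t)$ nor $\E\min\{W,t\}$ is slowly varying, then \eqref{summax} holds, and the rescaled CTRM and OCTRM converge in the $J_1$ topology.
\end{cor}

\begin{proof}
Normalize \eqref{summax} so that $\E e^{-sD}=\exp(-s^\beta)$ and $P(A\le x)=\exp(-\Lambda_\gamma(x))$, and put $\chi_n(x)=d_n+x/b_n$. The two marginals converge if and only if $n\psi(sa_n)\to s^\beta$ and $n\FJ(\chi_n(x))\to\Lambda_\gamma(x)$. Moreover
\[\E\big[e^{-sa_nS(n)};M(n)\le\chi_n(x)\big]=\big(1-\psi(sa_n,\FJ(\chi_n(x)))\big)^n,\]
and this transform determines the joint law \cite[Section 2]{HS2}. So, given marginal convergence, \eqref{summax} holds if and only if $n\psi(sa_n,\Lambda_\gamma(x)/n)$ has a limit $\Psi(s,x)$ whenever $\Lambda_\gamma(x)<\infty$. By the monotonicity and the Lipschitz property of $\psi$, this is \eqref{llimit}, with
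\begin{equation}\label{Psi}
\Psi(s,x)=s^\beta l\big(s^{-\beta}\Lambda_\gamma(x)\big).
\end{equation}
The second claim follows from Theorem \ref{main} and \cite[Theorem 3.2]{HS}, which derives the $J_1$ convergence from \eqref{summax}.
\end{proof}

\begin{remark}
For $0<\beta<1$, substituting \eqref{Psi} turns \eqref{XY} into the two Laplace transforms of \cite[Theorem 4.1]{HS}. For $\beta=1$ we get $G=F=e^{-\Lambda_\gamma}$. For $\beta=0$ we get $G=1/l(\Lambda_\gamma)$ and $F=1-\Lambda_\gamma/l(\Lambda_\gamma)$. The law $G(x)=\min\{1,e^x\}$ arises both from $\beta=1$, $\gamma=-1$ and from $\beta=\gamma=0$, $l(r)=\max\{1,r\}$. So $G$ alone determines neither $\beta$ nor $\gamma$. Lemma \ref{dichotomy} shows that a single model cannot alternate between these two regimes.
\end{remark}

\section{The threshold $1/2$ and examples}

We now ask when \eqref{Uconv} can be dropped. Throughout this section, if $\gamma<0$ we require that $\varphi_t(-1/\gamma)$ is the right endpoint of $J$. This is the usual centering in the Weibull case. For $\gamma\ge0$ the maps $\varphi_t$ are arbitrary.

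\begin{theorem}\label{rigid}
Let $1/2<\beta<1$ and $l\in\LL_\beta$, and let $X,Y$ be given by \eqref{XY}. Let $(W,J)$ be any vector for which \eqref{Vconv} holds with $G(x)=P(Y>\Lambda_\gamma(x))$. Then $\FW(t)=t^{-\beta+o(1)}$. If moreover
\begin{equation}\label{wiener}
\E X^z\ne0\quad\text{on the line }\operatorname{Re}z=1/\beta-1,
\end{equation}
then $(W,J)\in\DD(\beta,\gamma,l)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a kernel.} Put $Y^\circ=\Gamma(1-\beta)Y$, $\sigma=(\Gamma(1-\beta)X)^{1/\beta}$ and
\[\kappa(s)=s^{-\beta}-P(Y^\circ>s^\beta),\qquad a(t)=\int_0^t\kappa(s)\,ds.\]
Let $r=\xi^{-\beta}/\Gamma(1-\beta)$. By \eqref{XY}, $\xi\int_0^\infty e^{-\xi s}P(Y^\circ>s^\beta)\,ds=1/l(r)$. Since $l(r)\sim r$, Karamata's Tauberian theorem gives $P(Y^\circ>y)\sim1/y$. Furthermore
\[\xi\int_0^\infty e^{-\xi s}\kappa(s)\,ds=\frac1r\Big(1-\frac r{l(r)}\Big)=\Gamma(1-\beta)\xi^\beta P(\sigma>\ee/\xi).\]
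We invert this transform and use $P(\sigma>s)\le Cs^{-\beta}$, which follows from Lemma \ref{basic}(c). The result is
\begin{equation}\label{akernel}
0<a(t)=\int_0^t(t-s)^{-\beta}P(\sigma>s)\,ds\le C\min\{t^{1-\beta},t^{1-2\beta}\}.
\end{equation}
As $\beta>1/2$, we have $a(t)\to0$ as $t\to\infty$.

\emph{Step 2: the normalization.} We have $G(x)\sim1/(\Gamma(1-\beta)\Lambda_\gamma(x))$ as $x\downarrow x_0$. An extreme value distribution has such a tail only if $\gamma=0$ and $G(x)=\min\{1,e^x/\Gamma(1-\beta)\}$. Then $\kappa\ge0$, contrary to \eqref{akernel}. So we are in case (b) of Theorem \ref{alone}. Thus $\FW(t)\asymp1/H(t)\asymp\psi(1/t)$, and $J\in\MDA(\gamma')$ for some $\gamma'$.

Let $Y'$ be a limit point of $\rho(t)/\FW(t)$. By \eqref{lefttail}, $P(Y'>y)\sim1/y$. By \eqref{transfer} and convergence of types, $G(x)=P(Y'>\Lambda_{\gamma'}(Bx))$ for an affine map $B$. So $\Lambda_{\gamma'}(Bx)\sim\Gamma(1-\beta)\Lambda_\gamma(x)$ as $x\downarrow x_0$. This forces $\gamma'=\gamma$ and $\Lambda_\gamma\circ B=\Gamma(1-\beta)\Lambda_\gamma$; for $\gamma<0$ we use here that $B$ fixes $-1/\gamma$. Hence
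\begin{equation}\label{Ycirc}
\rho(t)/\FW(t)\Rightarrow Y^\circ.
\end{equation}
Lemma \ref{basic}(d) now gives $P(Y^\circ>y)\ge\delta/(1+\delta y)$ for some $\delta>0$. Thus $\kappa(s)\le\min\{s^{-\beta},Cs^{-2\beta}\}$, and $\kappa_+$ is integrable. Since $a(t)\to0$, the function $\kappa$ is integrable with integral $0$.

\emph{Step 3: limit tails.} By subadditivity of $H$ and Helly's theorem, every sequence $t_n\to\infty$ has a subsequence along which
\[\FW(st_n)/\FW(t_n)\to m(s)^{-\beta}\qquad\text{for all }s>0.\]
Here $m$ is positive, finite and nondecreasing, and $m(1)=1$. We have
\[\int_0^\eps\FW(st)\,ds\le e\eps\psi(1/(\eps t))\le C\eps\FW(\eps t)\]
for large $t$. By Fatou's lemma $m^{-\beta}$ is integrable at $0$, so $\eps m(\eps)^{-\beta}\to0$. The same bound then shows that the convergence holds in $L^1(0,1)$.

By Lemma \ref{basic}(a) and \eqref{psibounds},
\[0\le\xi\int_0^\infty e^{-\xi s}\Big(\frac{\FW(st)}p-g_{st}(p)\Big)ds=\frac{\psi(\xi/t)}p-\frac{\psi(\xi/t)}{\psi(\xi/t,p)}\le\frac{\psi(\xi/t)^2}{p^2}.\]
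Take $t=t_n$ and $p=\lambda^\beta\FW(t_n)$. Using \eqref{Ycirc}, we obtain for all $\xi,\lambda>0$
\begin{equation}\label{key}
0\le\int_0^\infty e^{-\xi s}\kappa(\lambda m(s))\,ds\le C\xi^{-1}\big(\lambda m(1/\xi)\big)^{-2\beta}.
\end{equation}

\emph{Step 4: growth of $m$.} First, $\int_0^1ds/m(s)=\infty$ for every limit $m$. Otherwise we could integrate the middle term of \eqref{key}, with $\xi=1$, over all $\lambda>0$ by Fubini's theorem. The result would be $0$, so this term would vanish for almost all $\lambda$. But it tends to infinity as $\lambda\to0$.

Fix $\eta<1$ with $2\beta\eta>1$, and put $\mu(t)=\FW(t)^{-1/\beta}t^{-\eta}$. We claim that $\mu(t)/\mu(s)$ is bounded away from $0$ for $t\ge s$ and $s$ large. If not, there are $t_n'>s_n\to\infty$ with $\mu(t_n')/\mu(s_n)\to0$. Choose $t_n\in[s_n,t_n']$ at which $\mu$ is at most twice its infimum over this interval. Then $(s_n/t_n)^\eta\le\mu(t_n)/\mu(s_n)\to0$. A limit along $(t_n)$ satisfies $m(s)\ge s^\eta/2$ for $s\le1$, which we have just excluded. This proves the claim. Hence every limit satisfies $m(s)\ge s^\eta/C$ for $s\ge1$.

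\emph{Step 5: a convolution equation.} By Step 4, the right side of \eqref{key} tends to $0$ as $\xi\to0$. By \eqref{akernel},
\[I(\lambda)=\int_0^\infty a(\lambda m(s))\frac{ds}{m(s)}\le C_\lambda\int_0^\infty\min\{m(s)^{-\beta},m(s)^{-2\beta}\}\,ds<\infty.\]
Integrate \eqref{key} over $\lambda\in[\lambda_1,\lambda_2]$ and let $\xi\to0$. This gives $I(\lambda_1)=I(\lambda_2)$, so $I$ is a positive constant. Let $\nu$ be the image of $ds/m(s)$ under $s\mapsto-\log m(s)$, and let $b(y)=a(e^y)$. Then
\begin{equation}\label{conv}
b*\nu\equiv I,\qquad\operatorname{Leb}\{s:m(s)\le w\}=\int_{[-\log w,\infty)}e^{-y}\,\nu(dy).
\end{equation}

The function $b$ is positive and continuous, and decays exponentially at both ends. Hence $\nu$ gives mass at most $CI$ to every unit interval, and then mass at least $I/C$ to every interval of length $C$, where $C$ depends only on $a$. So $\operatorname{Leb}\{m\le w\}\asymp Iw$. Since $m(1)=1$, it follows that $I\asymp1$ and $m(s)\asymp s$, with constants that do not depend on the limit $m$. Thus, for every $s$, all limit points of $\FW(st)/\FW(t)$ are within a fixed factor of $s^{-\beta}$. This gives $\FW(t)=t^{-\beta+o(1)}$.

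By \eqref{akernel}, the Fourier transform of $b$ is
\[\int_0^\infty a(t)t^{i\tau-1}\,dt=\frac{\Gamma(1-\beta)\Gamma(\beta-i\tau)}{\Gamma(1-i\tau)}\cdot\frac{\E\sigma^{1-\beta+i\tau}}{1-\beta+i\tau}.\]
Under \eqref{wiener} it has no real zero. By Wiener's Tauberian theorem, a bounded continuous function whose convolution with $b$ is constant is then constant. This applies to the convolution of $\nu$ with any continuous function of compact support. So $\nu$ is a multiple of Lebesgue measure, and \eqref{conv} with $m(1)=1$ gives $m(s)=s$. Hence $\FW$ is regularly varying with index $-\beta$. Now \eqref{Ycirc} reads $\rho(t)/\psi(1/t)\Rightarrow Y$, and Lemma \ref{tauber} completes the proof.
\end{proof}

\begin{example}
The coupled model of \cite[Example 5.2]{HS} has $l(r)=(1+r^{1/\beta})^\beta$. Here \eqref{XY} says that $\E\exp(-sX^{1/\beta})=(1+s)^{-\beta}$. So $\E X^z=\Gamma(\beta+\beta z)/\Gamma(\beta)$, and \eqref{wiener} holds. For $\beta>1/2$, the CTRM is therefore attracted to the Beta mixture of Fr\'echet laws found there if and only if $(W,J)$ lies in the corresponding sum-max domain of attraction.
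\end{example}

\begin{example}\label{uncoupled}
Independence of $D$ and $A$ in \eqref{summax} corresponds to $l(r)=1+r$. If $D$ has index $\alpha$, then $P(Y>r)=E_\alpha(-r)$, where $E_\alpha(z)=\sum_{n\ge0}z^n/\Gamma(1+n\alpha)$ is the Mittag-Leffler function. This is the limit of \cite{MS} and \cite[Example 5.1]{HS}. By \eqref{mellin},
\[\E X^z=\Gamma(1+z)\Gamma(1-z)/\Gamma(1-\alpha z),\]
which has no zero for $0<\operatorname{Re}z<1$.
\end{example}

For this family the restriction on the index in Theorem \ref{rigid} is sharp.

\begin{theorem}\label{threshold}
Let $0<\alpha<1$, $\gamma\in\rr$ and $G(x)=E_\alpha(-\Lambda_\gamma(x))$.
\begin{itemize}
\item[(a)] If $\alpha>1/2$, then \eqref{Vconv} holds for some $\varphi_t$ if and only if \eqref{summax} holds with $D$ being $\alpha$-stable, $A$ of type $e^{-\Lambda_\gamma}$, and $D$ and $A$ independent.
\item[(b)] If $\alpha\le1/2$, there is a vector $(W,J)$ for which \eqref{Vconv} holds although $\psi$ is not regularly varying.
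\end{itemize}
\end{theorem}

For (b) we show that the same law $G$ is produced by coupled models of every small index $\beta$.

\begin{lemma}\label{family}
Let $0<\alpha\le1/2$ and $h(r)=E_\alpha(-r/\Gamma(1-\alpha))$. Put
\[l_\beta(r)=1\big/\,\E h\big(\Gamma(1-\beta)\ee^\beta r\big).\]
There are $\beta_0\in(0,1/5]$ and $C$ such that, for $0<\beta\le\beta_0$, we have $l_\beta\in\LL_\beta$ and $l_\beta''(r)\le C(1+r)^{-3}$ for all $r\ge0$.
\end{lemma}

\begin{proof}
The function $h$ is the Laplace transform of a multiple of a Mittag-Leffler variable. This variable has all exponential moments, and its density is log-concave for $\alpha\le1/2$ by \cite[Theorem B]{FS}. The exponential tilts of this density are log-concave and not exponential. A variable $Z\ge0$ with a log-concave density satisfies $\E(Z-z)_+\le P(Z>z)\E Z$ for $z\ge0$. Integrating gives $\E Z^2\le2(\E Z)^2$, with equality only for exponential laws. Thus $hh''<2(h')^2$, that is, $l_0=1/h$ satisfies $l_0''>0$ on $[0,\infty)$. This route to the convexity of $1/h$ follows \cite{FS}.

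By \cite[Section 18.1]{EMOT}, in the half-plane $\operatorname{Re}r\ge0$,
\[h(r)=r^{-1}-c_2r^{-2}+c_3r^{-3}+O(|r|^{-4}),\qquad c_j=\frac{\Gamma(1-\alpha)^j}{\Gamma(1-j\alpha)}.\]
As $h$ is bounded there, the estimate holds for all $r\ne0$ in the half-plane. Put $m_j=\Gamma(1-j\beta)/\Gamma(1-\beta)^j$. Taking expectations and reciprocals we get, as $|r|\to\infty$ and uniformly in $0\le\beta\le1/5$,
\begin{equation}\label{expansion}
l_\beta(r)=r+c_2m_2+d_\beta r^{-1}+O(|r|^{-2}),\qquad d_\beta=c_2^2m_2^2-c_3m_3.
\end{equation}
Here $d_0=c_2^2-c_3>0$. For $\alpha<1/3$ this is the strict log-convexity of $\Gamma$. For $1/3\le\alpha\le1/2$ we have $c_3\le0$, and $c_2,c_3$ are not both zero.

Choose a thin closed sector $\Sigma$ around $[0,\infty)$ in which $h$ has no zero, and put $\omega_\beta(r)=(1+r)^3l_\beta''(r)$. As $\beta\to0$, the function $1/l_\beta$ and its first two derivatives converge to those of $h$ uniformly on bounded parts of $\Sigma$. By \eqref{expansion} and Cauchy's estimates, $\omega_\beta(r)=2d_\beta+O(1/|r|)$ uniformly in $\beta$. Hence $\omega_\beta\to\omega_0$ uniformly on $\Sigma$. The limit $\omega_0$ is continuous on $\Sigma\cup\{\infty\}$ and positive on $[0,\infty]$. This gives the bound on $l_\beta''$.

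Next we show that $\xi\mapsto l_\beta'(\xi^{-\beta})$ is completely monotone for small $\beta$. Its derivative is the negative of $\beta\xi^{-1-\beta}l_\beta''(\xi^{-\beta})$. For small $\beta$ the latter function is analytic and $O(|\xi|^{-1-\beta})$ in $|\arg\xi|\le3\pi/4$. So it is the Laplace transform of a function $j(w)$, given by the inversion integral. Let $\mathcal C$ be the boundary of $\{|\zeta|\ge1,\ |\arg\zeta|\le3\pi/4\}$, oriented upwards. Substituting $\xi=\zeta/w$ and writing $v=w^\beta$, we obtain
\[\frac{(1+v)^3}{\beta v}\,j(w)=\frac1{2\pi i}\int_{\mathcal C}e^\zeta\zeta^{-1-\beta}\Big(\frac{1+v}{1+v\zeta^{-\beta}}\Big)^3\omega_\beta(v\zeta^{-\beta})\,d\zeta.\]
The fraction in brackets is $O(|\zeta|^\beta)$, so the integrand is bounded by $C|e^\zeta|$. For fixed $\zeta$ it tends to $e^\zeta\zeta^{-1}\omega_0(v)$ as $\beta\to0$, uniformly in $v>0$. Therefore the right side tends to $\omega_0(v)$ uniformly in $v>0$, and $j>0$ for small $\beta$.

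Since $l_\beta'(0)>0$ and $l_\beta'(\infty)=1$, it follows that $l_\beta'(\xi^{-\beta})=\E\exp(-\xi\Theta^{1/\beta})$ for some $\Theta\ge0$. With $l_\beta(0)=1$ this is \eqref{lform}. Finally, by \eqref{expansion},
\[\E[\Theta\ee^{-\beta}]=\lim_{r\to\infty}\big(1+r-l_\beta(r)\big)=1-c_2m_2\le1,\]
because $c_2\ge0$ for $\alpha\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Part (a) follows from Theorems \ref{main} and \ref{rigid}, Corollary \ref{HSconverse} and Example \ref{uncoupled}.

For (b), let $\Theta^{(\beta)}$ be the variable that represents $l_\beta$ in \eqref{lform}. Its law depends continuously on $\beta\in(0,\beta_0]$, because the Laplace transform $l_\beta'(\xi^{-\beta})$ does. By Lemma \ref{family},
\[\E(\Theta^{(\beta)})^{3/2}\le\E(\Theta^{(\beta)}\ee^{-\beta})^{3/2}=\int_0^\infty r^{3/2}l_\beta''(r)\,dr\le C.\]
In particular $\E\Theta^{(\beta)}$ is continuous in $\beta$. We now let the index drift slowly. Put
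\[\beta(v)=\frac{\beta_0}4\big(3+\sin\log\log(v+e)\big),\qquad k(v)=\exp\int_1^v\frac{dw}{w\beta(w)}.\]
Define $(W,J)$ by \eqref{model}, with $q=3/2$, $\Theta_v=\Theta^{(\beta(v))}$ and $c_v=1/\Gamma(1-\beta(v))-\E\Theta_v$.

As $v\to\infty$, $\beta(\lambda v)-\beta(v)\to0$ locally uniformly in $\lambda>0$. So Lemma \ref{construction} applies to every sequence $v_n\to\infty$ along which $\beta(v_n)$ has a limit $\beta$. It gives
\[v_n\psi\big(s/k(v_n),r/v_n\big)\to s^\beta l_\beta(rs^{-\beta}).\]
Every $\beta\in[\beta_0/2,\beta_0]$ occurs in this way. Taking $r=0$, we see that $\psi$ is not regularly varying. For $r>0$, Lemma \ref{basic}(a) yields
\[\int_0^\infty se^{-su}g_{uk(v_n)}(r/v_n)\,du\to\frac1{l_\beta(rs^{-\beta})}=\int_0^\infty se^{-su}h\big(\Gamma(1-\beta)u^\beta r\big)\,du\]
for all $s>0$. By the continuity theorem, $g_{k(v_n)}(r/v_n)\to h(\Gamma(1-\beta)r)$. Put $n(v)=v\Gamma(1-\beta(v))/\Gamma(1-\alpha)$. It follows that $g_{k(v)}(r/n(v))\to E_\alpha(-r)$ as $v\to\infty$, without passing to subsequences. By \eqref{transfer}, \eqref{Vconv} holds with $\varphi_{k(v)}=\chi_{n(v)}$.
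\end{proof}

\begin{remark}
Theorem \ref{threshold}(b) shows that \eqref{Uconv} cannot be omitted from Theorem \ref{main}(a). Two questions about the CTRM alone are not settled here. We do not know whether \eqref{wiener} is needed in Theorem \ref{rigid}. Nor do we know whether \eqref{Vconv} without \eqref{Uconv} can produce a type of limit law that is not listed in Theorem \ref{main}(b).
\end{remark}

\end{document}
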